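\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\title{Topological recursion for spin enumeration of constellations}
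\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove topological recursion for the spin enumeration of constellations with any number $m$ of colours. The weight of a vertex may depend on its degree, provided the generating series of the weights are rational, and no genericity is assumed. The recursion was previously known for hypermaps ($m=2$) with generic weights independent of the degree.

The spectral curve is a component of a fibre product of $m$ rational curves, and its genus is unbounded. We show that the BKP integrability and the symplectic loop equations of the hypermap case both fail for $m\ge3$. They are replaced by the additivity of the $x-y$ dual differentials over the colours, and by loop equations that involve two arguments at a time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

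An \emph{$m$-constellation} is a connected branched cover $\pi\colon C\to\PP^1$ that is unramified outside $\infty$ and $m$ fixed finite points. Its faces are the preimages of $\infty$, its vertices of colour $a$ are the preimages of the $a$-th finite point, and their degrees are the ramification indices. For $m=2$ this is a hypermap. If all degrees are odd, then the ramification divisor $R$ is even, $L=\pi^*\mathcal O(-1)\otimes\mathcal O(R/2)$ is a theta characteristic, and the constellation has the sign $w(\pi)=(-1)^{h^0(L)}$, see~\cite{EOP}. Give the weight $\alpha_{a,k}$ to every vertex of colour $a$ and degree $k$, and set
\begin{equation}
C_g(\mu_1,\dots,\mu_n)=\sum_\pi\frac{w(\pi)}{|\Aut\pi|}\prod_{a=1}^m\ \prod_{v\text{ of colour }a}\alpha_{a,\deg v},
\qquad Y_a(t)=\sum_{k\text{ odd}}\alpha_{a,k}t^k .
\end{equation}
The first sum runs over odd constellations of genus $g$ with $n$ labelled faces of degrees $\mu_1,\dots,\mu_n$. Write $Q_\lambda[Y]$ for the value of the Schur $Q$-function at $p_k=\frac1{2\hbar}[t^k]Y$. Gunningham's formula~\cite{Gun} states that
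\begin{equation}\label{eq:Z}
\begin{aligned}
Z&:=\exp\sum_{g,n}\frac{2^{g-1+n}\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\dots,\mu_n}C_g(\mu)\,p_{\mu_1}\cdots p_{\mu_n}\\
&=\sum_{\lambda\text{ strict}}\frac{Q_\lambda(p)\,Q_\lambda[t]}{2^{\ell(\lambda)}}\prod_{a=1}^m\frac{Q_\lambda[Y_a]}{Q_\lambda[t]}.
\end{aligned}
\end{equation}
For a nonconstant function $f$, with $f_i=f(z_i)$, put
\[
B_f=\frac{df_1df_2}{(f_1-f_2)^2}+\frac{df_1df_2}{(f_1+f_2)^2}=d_1d_2\log\frac{f_1-f_2}{f_1+f_2}.
\]
The $n$-point differentials of $Z$ are
\begin{equation}\label{eq:omega}
\omega^{(g)}_n=2^{g-1+n}\sum_{\mu_1,\dots,\mu_n}C_g(\mu)\prod_{i=1}^nd(X_i^{\mu_i})+\delta_{g,0}\delta_{n,2}B_X .
\end{equation}
They are called \emph{stable} if $2g-2+n>0$.

Alexandrov, Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{ABDKS26} proved topological recursion for these differentials in the case
\begin{equation}\label{eq:known}
m=2,\qquad Y_a=\frac{\alpha_at}{1-t^2},\qquad \alpha_1\alpha_2(\alpha_1^2-\alpha_2^2)\ne0 .
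\end{equation}
Here we assume only that
\begin{equation}\label{eq:H}
Y_1,\dots,Y_m\text{ are nonzero rational functions, and }\alpha_{a,1}\ne0\text{ for }a\ge2 .
\end{equation}
Up to renumbering the colours, the last condition excludes only the problems that have no spectral curve. Indeed, if two colours have no vertices of degree one, then the Riemann--Hurwitz formula gives $\sum\mu_i\le3(2g-2+n)$. In that case $\omega^{(0)}_1=0$ and all stable differentials are polynomial.

The equations
\begin{equation}\label{eq:curve}
y=Y_1(t_1)=\dots=Y_m(t_m)
\end{equation}
define $t_2,\dots,t_m$ as algebraic functions of $t_1$ vanishing at $t_1=0$. The \emph{spectral curve} $\Sigma$ is the compact Riemann surface of these functions. It has the marked point $o$, where $t_1$ is a local coordinate, and the involution $\iota\colon t_a\mapsto-t_a$. We set
\begin{equation}\label{eq:xB}
X=\frac{t_1\cdots t_m}{y^{m-1}},\qquad x=\log X,\qquad B=\sum_{a=1}^mB_{t_a}-(m-1)B_y .
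\end{equation}
The function $X$ is a local coordinate at $o$.

\begin{definition}\label{def:P}
For generic $z_1,\dots,z_{n-1}\in\Sigma$, let $\cP$ be the set of points $q\ne o$ of the following four types:
\begin{enumerate}[(a)]
\item zeros of $dx$, of any order, with $y(q)\ne0,\infty$ and $dy(q)\ne0$;
\item simple zeros of $y$;
\item \emph{conjugates} of a point $z_j$: for some $\epsilon=\pm1$ we have $y(q)=\epsilon y(z_j)$, while $t_a(q)\ne\epsilon t_a(z_j)$ for at least two colours $a$;
\item \emph{resonant} points: multiple zeros of $y$, and points with $y(q)\neq0,\infty$ at which $Y_a'(t_a(q))=0$ for at least two colours $a$.
\end{enumerate}
\end{definition}

There are no resonant points if the finite critical values of the $Y_a$ are nonzero and no two colours share one.

The loop equations are stated through the $x-y$ swap, which is recalled in Appendix~\ref{app}. For $S\subseteq\set n=\{1,\dots,n\}$, let $\omega^{(g)}_{n,S}$ be the result of the swap in the arguments $z_i$, $i\in S$. Thus $\omega^{(g)}_{n,\set n}=\omega^{\vee,(g)}_n$ is the dual differential. The difference $\omega^{(g)}_n-\omega^{(g)}_{n,S}$ is an explicit universal expression in $dx$, $dy$, and the $\omega^{(g')}_{n'}$ with $2g'-2+n'<2g-2+n$.

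Let $\theta^Y$ be the dual system of the one-colour problem with the weight series $Y$. It lives on $\PP^1$ and is given by a closed formula, see Section~\ref{sec:trivial}. Let $\theta$ be the system on the $y$-line whose only nonzero members are
\begin{equation}\label{eq:theta}
\theta^{(0)}_2=B_y,\qquad \theta^{(g)}_1=\frac{b_{2g}}{2g}\,\frac{dy}{y^{2g}}\quad(g\ge1),
\end{equation}
where $b_{2g}$ are the Bernoulli numbers.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:H}.
\begin{enumerate}[\rm(1)]
\item The series~\eqref{eq:omega} are the expansions at $o$ of meromorphic differentials on $\Sigma^n$. We have $\omega^{(0)}_1=y\,dx$, $\omega^{(0)}_2=B$, and
\begin{equation}\label{eq:add}
\omega^\vee=\sum_{a=1}^mt_a^*\theta^{Y_a}-(m-1)\,y^*\theta .
\end{equation}
\item A stable $\omega^{(g)}_n$, as a form in $z_n$, is the differential of a meromorphic function and has no poles outside $\cP$.
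\item \emph{(Loop equations.)} For stable $(g,n)$ and $q\in\cP$, the form $\omega^{(g)}_{n,S(q)}-\beta_q$ is holomorphic at $z_n=q$, where
\[
\begin{array}{l|c|c}
\text{type of }q&S(q)&\beta_q\\\hline
\text{\rm(a)}&\{n\}&0\\
\text{\rm(b)}&\{n\}&\delta_{n,1}\,(\ord_qX)\,y^*\theta^{(g)}_1\\
\text{\rm(c)},\text{ conjugate of }z_j&\{j,n\}&0\\
\text{\rm(d)}&\set n&\text{the $(g,n)$ term on the right of~\eqref{eq:add}}
\end{array}
\]
\item \emph{(Recursion.)} For stable $(g,n)$ and any Bergman kernel $\mathsf B$ on $\Sigma$,
\begin{equation}\label{eq:TR}
\omega^{(g)}_n(z_1,\dots,z_n)=\sum_{q\in\cP}\res_{z=q}\Bigl(\omega^{(g)}_n-\omega^{(g)}_{n,S(q)}+\beta_q\Bigr)(z_1,\dots,z_{n-1},z)\int_q^z\mathsf B(\cdot,z_n).
\end{equation}
\end{enumerate}
\end{theorem}

If there are no resonant points, the only input of~\eqref{eq:TR} is $(\Sigma,x,y,B)$. At a resonant point the equation is inhomogeneous, since its source term is taken from the closed formula for $\theta^{Y_a}$. For general weights we do not have a homogeneous equation at such points. When the weights do not depend on the degree, we do.

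\begin{theorem}\label{thm:const}
Let $m\ge2$ and $Y_a=\alpha_at/(1-t^2)$, where $\alpha_1,\dots,\alpha_m$ are arbitrary nonzero numbers.
\begin{enumerate}[\rm(1)]
\item Resonant points occur only if two of the $\alpha_a^2$ coincide. The equation at such a point can be replaced by the homogeneous one of Proposition~\ref{prop:res}. Hence, for all parameter values, the recursion uses only $(\Sigma,x,y,B)$.
\item If the $\alpha_a^2$ are distinct, then $\Sigma$ has genus $1+2^{m-1}(m-2)$, and a stable $\omega^{(g)}_n$ has at most $m2^m+(2n-1)(2^m-m-1)$ poles in each argument.
\item If $m\ge3$, then $Z$ is not a BKP tau function. Moreover, the loop equations of symplectic topological recursion in the sense of~\cite[Section~4.2]{ABDKS26} fail for every choice of the weight $\widetilde\psi$.
\end{enumerate}
\end{theorem}

In the case~\eqref{eq:known} we recover the elliptic curve of~\cite{ABDKS26}, whose coordinate $z$ is our $t_1t_2$, and its $2n+7$ poles. Already for $m=2$, Theorem~\ref{thm:const} adds the case $\alpha_1=\pm\alpha_2$. This includes the unweighted count of spin hypermaps, for which a new kind of pole appears (Example~\ref{ex}). Part~(3) shows that, for $m\geq3$, both the method and the loop equations of~\cite{ABDKS26} have to be changed.

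\subsection{Digression on earlier work}

Without signs, and with weights that depend on the degree for at most one colour, the recursion of~\cite{EO} for constellations was proved in~\cite{ACEH,BDKS24}. Its counterpart for hypergeometric BKP tau functions was studied in~\cite{GKL,AS}. As observed in~\cite{ABDKS26}, that family does not contain spin hypermaps.

The $x-y$ swap formula comes from~\cite{BCGLS,Hock,ABDKS22}. Stating loop equations as the regularity of swapped differentials is the idea behind generalized topological recursion~\cite{ABDKS24b}. Bernoulli terms like those in~\eqref{eq:theta} are familiar from logarithmic topological recursion~\cite{ABDKS23} and from~\cite{ABDKS26}. Hock, Lindner, and Wulkenhaar~\cite{HLW} recently analysed the swap for equivariant topological recursion. They found poles of the dual system at the fixed points of the group action, and poles on the antidiagonals after a symplectic shift. The one-colour Proposition~\ref{prop:one}(1) is close to their results.

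The additivity~\eqref{eq:add} has precedents in free probability. The formula for $X$ is an instance of the multiplicativity of Voiculescu's $S$-transform~\cite{Voi}. The kernel $B$ is an odd analogue of the covariance for products of random matrices~\cite{GS}. An additive, non-spin version in all genera is the additivity of the free cumulants of~\cite{BCGLS}.

\subsection{Plan of the paper}

In Section~\ref{sec:diag} we show that an operator diagonal in the basis of Schur $Q$-functions acts on the dual differentials by a shift. For eigenvalues that are exponentials of linear functions of the power sums of $\lambda$, this is the computation of~\cite{BDKS22,AS}. We need exponentials of nonlinear functions. In Section~\ref{sec:add} we prove that $Q_\lambda[Y]/Q_\lambda[t]$ is such an eigenvalue, deduce~\eqref{eq:add}, and locate the poles. In Section~\ref{sec:loop} we derive the loop equations and finish the proofs of both theorems.

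Appendix~\ref{app} fixes the notation for the swap, which is used from Section~\ref{sec:diag} on. It also states the one theorem about the swap on which the proofs rest, and derives the consequences that we need.

\section{Diagonal operators and \texorpdfstring{$n$}{n}-point differentials}\label{sec:diag}

\subsection{Vertex operators}

In this subsection $k$ runs over the positive odd integers. Put $\langle F\rangle=F|_{p=0}$ and
\[
J(X)=\sum_k\bigl(kX^k\partial_{p_k}+2p_kX^{-k}\bigr)=\sum_{j\in\mathbb Z}J_jX^j .
\]
The contraction of $J(X_1)$ with $J(X_2)$ is $\sum_k2k(X_1/X_2)^k$. Multiplied by $\frac{dX_1dX_2}{X_1X_2}$, this is the expansion of $B_X$ for $|X_1|<|X_2|$. Therefore the connected part of $\langle J(X_1)\cdots J(X_n)Z\rangle\prod dX_i/X_i$ is the $n$-point differential $\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$ of $Z$. We use this as the definition for any series with $\langle Z\rangle=1$.

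Consider the vertex operator
\[
\sQ(X)=\exp\Bigl(\sum_k\tfrac2kp_kX^k\Bigr)\exp\Bigl(-\sum_kX^{-k}\partial_{p_k}\Bigr)=\sum_{r\in\mathbb Z}\sQ_rX^r .
\]
By~\cite{Jing}, see also~\cite[III.8]{Mac}, we have $Q_\lambda=\sQ_{\lambda_1}\cdots\sQ_{\lambda_\ell}1$ and $\sQ_r\sQ_s+\sQ_s\sQ_r=2(-1)^r\delta_{r+s,0}$. Also $\sQ_01=1$, and $\sQ_r1=0$ for $r<0$. Thus, up to a scalar factor, $\sQ_r$ adds the part $r$ to $\lambda$ if $r>0$, removes the part $-r$ if $r<0$, and preserves $\lambda$ if $r=0$. In all cases it increases $\sum_i\lambda_i^k$ by $r^k$. Put $E_{r,s}=-\frac12(-1)^r\sQ_{-r}\sQ_{-s}$. It follows that
\begin{equation}\label{eq:select}
\langle E_{r_1,s_1}\cdots E_{r_n,s_n}Q_\lambda\rangle\ne0\quad\Longrightarrow\quad\sum_i\lambda_i^k=\sum_{i=1}^n(r_i^k+s_i^k)\ \text{ for all odd }k .
\end{equation}

Normal ordering gives, for $|X^+|<|X^-|$,
\[
\sum_{r,s}E_{r,s}(X^+)^r(X^-)^s=-\tfrac12\,\sQ(-1/X^+)\,\sQ(1/X^-)=\frac12\,\frac{X^++X^-}{X^+-X^-}\,{:}\exp\int_{X^-}^{X^+}J\,\frac{dX}X{:}\,.
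\]
Let $\cE(X,u)$ be the last expression at $X^\pm=Xe^{\pm u\hbar/2}$. In each nonzero total degree, the normally ordered exponential is divisible by $X^+-X^-$. Hence for $j\ne0$
\begin{equation}\label{eq:modes}
[X^j]\,\cE(X,u)=\sum_{r+s=j}E_{r,s}\,e^{u\hbar(r-s)/2},\qquad J_j=\sum_{r+s=j}E_{r,s}.
\end{equation}
These sums are finite on every polynomial, because the two factors of $E_{r,s}$ anticommute.

\subsection{One colour}\label{sec:trivial}

Let $Y$ be a nonzero odd rational function. By the Cauchy identity,
\[
Z_Y:=\sum_\lambda2^{-\ell(\lambda)}Q_\lambda[Y]\,Q_\lambda(p)=\exp\Bigl(\frac1\hbar\sum_k\frac{p_k}k\,[t^k]Y\Bigr).
\]
Its differentials form the \emph{trivial system} on $\PP^1$: here $x=\log t$, $y=Y(t)$, $\omega^{(0)}_2=B_t$, and all stable members vanish. We have
\[
B_t-\frac{dx_1dx_2}{(x_1-x_2)^2}=d_1d_2\log\frac{\tanh((x_1-x_2)/2)}{(x_1-x_2)/2}.
\]
So the extended differentials~\eqref{eq:W} of the trivial system are
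\begin{equation}\label{eq:Wtriv}
\bW^\bullet_n=\prod_{i=1}^n\frac{dt_i}{2t_i}\coth\Bigl(\frac{u_i\hbar}2\Bigr)\,e^{u_i(\cS(u_i\hbar t_i\partial_{t_i})-1)y_i}\prod_{i<j}\exp\bigl(I_iI_jB_t\bigr).
\end{equation}
We denote the dual system by $\theta^Y$. It is obtained by applying $U_1\cdots U_n$ to the connected part of~\eqref{eq:Wtriv}. Normal ordering of the product of the operators $\cE$ shows that, for $|t_1|<\dots<|t_n|$,
\begin{equation}\label{eq:vev}
\langle\cE(t_1,u_1)\cdots\cE(t_n,u_n)Z_Y\rangle\prod_i\frac{dt_i}{t_i}=\prod_ie^{u_iy_i}\;\bW^\bullet_n .
\end{equation}

\subsection{Diagonal operators}

Let $\phi^{(g)}_k$, $g\ge0$, $k\ge1$, be germs of symmetric holomorphic differentials at $y_1=\dots=y_k=0$, odd in each argument. Write $\phi^{(0)}_1=\psi(y)\,dy$ and define
\begin{equation}\label{eq:c}
c_\phi(\lambda)=\exp\sum_{g,k}\frac{\hbar^{2g-2+k}}{k!}\Bigl(\sum_{i}\int_0^{\hbar\lambda_i}\Bigr)^k\phi^{(g)}_k\ \in\ \C[[\hbar]].
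\end{equation}
Here the $k$-th power means integration in each of the $k$ arguments. Clearly $c_{\phi+\phi'}=c_\phi c_{\phi'}$.

\begin{proposition}\label{prop:diag}
Put $x=\log t-\psi(Y(t))$. The $n$-point differentials of
\[
Z_{Y,\phi}=\sum_\lambda2^{-\ell(\lambda)}c_\phi(\lambda)\,Q_\lambda[Y]\,Q_\lambda(p)
\]
are the expansions at $t=0$, in the coordinate $X=e^x$, of $\omega^{(0)}_1=y\,dx$ and of the inverse swap $\omega$ of $\theta^Y+Y^*\phi$ with respect to $(x,y)$.
\end{proposition}

\begin{proof}
Let $\Res$ be the normalized integral over a torus $|t_1|\ll\dots\ll|t_n|\ll1$. It annihilates a form that is exact in one of the arguments. Fix nonzero integers $j_1,\dots,j_n$. By~\eqref{eq:modes}, \eqref{eq:vev}, and then~\eqref{eq:Tbullet}, \eqref{eq:cong}, the identity
\begin{multline}\label{eq:test}
\sum_{r_i+s_i=j_i}\langle E_{r_1,s_1}\cdots E_{r_n,s_n}Z_Y\rangle\,f\bigl(\tfrac{\hbar(r_1-s_1)}2,\dots,\tfrac{\hbar(r_n-s_n)}2\bigr)\\
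=\Res\ f(y_1,\dots,y_n)\prod_it_i^{-j_i}\;\bW^{\vee\bullet}_n[\theta^Y]\Big|_{v_i=j_i}
\end{multline}
holds for $f=e^{\sum u_iy_i}$. Expanding in the $u_i$, we obtain it for all polynomials $f$. The sum on the left is finite, so it is $\hbar$-adically continuous in $f\in\C[[\hbar,y_1,\dots,y_n]]$. On the right, in each order in $\hbar$, a Taylor series of $f$ may be integrated term by term. Hence~\eqref{eq:test} holds for the series $f=\sC_\phi|_{v_i=j_i}$ defined in~\eqref{eq:product}.

At $y_i=\hbar(r_i-s_i)/2$, the limits of integration in $\sC_\phi$ are $-\hbar s_i$ and $\hbar r_i$. The differentials $\phi^{(g)}_k$ are series in the forms $d(y^l)$ with odd $l$. By~\eqref{eq:select}, the value of $\sC_\phi$ therefore equals $c_\phi(\lambda)$ for every $\lambda$ that contributes to the given term on the left of~\eqref{eq:test}. Applying~\eqref{eq:modes} on the left and~\eqref{eq:product} on the right, we get
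\[
\langle J_{j_1}\cdots J_{j_n}Z_{Y,\phi}\rangle=\Res\ \prod_iX_i^{-j_i}\;\bW^{\vee\bullet}_n[\theta^Y+Y^*\phi]\Big|_{v_i=j_i}.
\]
Now take the connected parts of both sides and use the second congruence in~\eqref{eq:cong}. For $(g,n)=(0,1)$ use $X^{-j}dy/j\equiv X^{-j}y\,dx$ instead. The result is
\[
\langle J_{j_1}\cdots J_{j_n}Z_{Y,\phi}\rangle^{\rm conn}=\Res\ \prod_iX_i^{-j_i}\sum_g\hbar^{2g-2+n}\omega^{(g)}_n .
\]
If some $j_i$ is zero, both sides vanish: the left one because $J_0=0$, the right one by Lemma~\ref{lem:formal}(3) and $Y(0)=0$. Thus all coefficients of the two Laurent expansions agree.
\end{proof}

\section{Additivity and spectral curve}\label{sec:add}

\subsection{A regularity criterion}

Let $y$ be a meromorphic function, finite at a point $q$. Let $\phi=\{\phi^{(g)}_k\}$ be a collection of symmetric differentials, including $\phi^{(0)}_1=\psi\,dy$. We call $\phi$ \emph{regular over $y$ at $q$} if the following holds for all $g$ and $l\le k$. When $z_1,\dots,z_l$ are near $q$ and the other arguments are generic, $\phi^{(g)}_k/(dy_1\cdots dy_l)$ is a holomorphic function of $y_1,\dots,y_l$ and of the other arguments.

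\begin{lemma}\label{lem:reg}
Let $\omega^\vee$ be a system with vanishing periods, and let $\phi$ be regular over $y$ at $q$. In each of the following two cases, the stable members of the inverse swap $\omega$ have no pole along $z_n=q$.
\begin{enumerate}[\rm(i)]
\item The point $q$ is a simple zero of $y$, $\omega^\vee=y^*\theta+\phi$, and $x=\log y-\psi$.
\item We have $y=Y(t)$, where $t$ is a local coordinate at $q$, $t(q)\ne0,\infty$, and $dy(q)=0$. Moreover, $\omega^\vee=t^*\theta^Y+\phi$ and $x=\log t-\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $(\vartheta,x_0)$ for $(y^*\theta,\log y)$ in case~(i), and for $(t^*\theta^Y,\log t)$ in case~(ii). Let $v$ be a negative integer in case~(i), and any nonzero number in case~(ii). We claim that, for all $n$ and all polynomials $f$,
\begin{equation}\label{eq:star}
\res_{z_n=q}f(y_n)\,e^{-vx_0(z_n)}\,\bW^{\vee\bullet}_n[\vartheta]\Big|_{v_n=v}=0 .
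\end{equation}

In case~(ii), the form~\eqref{eq:Wtriv} is holomorphic at $z_n=q$. By~\eqref{eq:Tbullet} and~\eqref{eq:cong}, this gives~\eqref{eq:star} for $f=e^{uy}$, and hence for polynomials.

In case~(i), put $y^\pm=y\pm v\hbar/2$. Let $\Lambda$ be a primitive of $-\hbar^{-1}\log y\,dy+\sum_g\hbar^{2g-1}\theta^{(g)}_1$. This is Stirling's series, and the functional equation of the gamma function reads
\[
e^{\Lambda(y+\hbar)-\Lambda(y)}=\bigl(y\,(y+\hbar)\bigr)^{-1/2}.
\]
The regularized $B_y$ is $dy_1dy_2/(y_1+y_2)^2$, and it contributes the factor $y/\sqrt{y^+y^-}$ to a vertex. So for $v=-l$ the vertex $z_n$ contributes
\[
\frac{dy}{v\hbar}\,\frac{y}{\sqrt{y^+y^-}}\,e^{\Lambda(y^+)-\Lambda(y^-)}=-\frac{y\,dy}{l\hbar}\prod_{j=1}^{l-1}\bigl(y+(j-\tfrac l2)\hbar\bigr)
\]
to $e^{-vx_0}\bW^{\vee\bullet}_n[\vartheta]$. This form is holomorphic at $y=0$. So are the factors that join $z_n$ to the other, generic, points. This proves~\eqref{eq:star}.

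Equation~\eqref{eq:star} extends to all $f$ holomorphic at $y(q)$, because only a finite jet of $f$ matters in each order in $\hbar$. In each such order, $\sC_\phi$ is a holomorphic function of $y_n$. Hence~\eqref{eq:product} gives
\[
\res_{z_n=q}e^{-vx_n}\bW^{\vee\bullet}_n[\omega^\vee]\Big|_{v_n=v}=0 .
\]
By induction on $n$, the same holds for the connected parts. Apply $V_1\cdots V_{n-1}$ and use~\eqref{eq:cong} in the last argument. We obtain
\[
\res_{z_n=q}e^{-vx_n}\omega^{(g)}_n=0 .
\]
This also holds for $v=0$, by Lemma~\ref{lem:formal}(3).

In case~(i), $X=e^x$ is a local coordinate vanishing at $q$, and $\res X^l\omega^{(g)}_n=0$ for all $l\ge0$. In case~(ii), $d\psi(q)=0$, so $x-x(q)$ is a local coordinate. Differentiation in $v$ gives $\res\,(x-x(q))^l\omega^{(g)}_n=0$ for all $l\ge0$. In both cases there is no pole.
\end{proof}

\subsection{The eigenvalue attached to a colour}

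For a nonzero odd rational function $Y$, put $\phi^Y=\theta^Y-Y^*\theta$. We complete this collection by the $(0,1)$ term $\psi\,dy$ with $\psi=\log(Y(t)/t)$.

\begin{proposition}\label{prop:one}
\begin{enumerate}[\rm(1)]
\item The members of $\theta^Y$ are odd in each argument and have vanishing periods. The stable ones have poles only along divisors $t_i=t_0$, where $Y(t_0)\neq\infty$ and $t_0$ is $0$, $\infty$, or a critical point of $Y$.
\item For $Y(t)=t$ we have $\theta^Y=\theta$.
\item The collection $\phi^Y$ is regular over $y$ at every noncritical point with $Y\ne0,\infty$, and also at $t=0$ if $Y'(0)\ne0$. If $Y$ has a simple zero at $\infty$, then $\theta^Y_n-(-1)^nY^*\theta_n$ is regular over $y$ there, for all $(g,n)\neq(0,1)$.
\item If $Y'(0)\ne0$, then $Q_\lambda[Y]/Q_\lambda[t]=c_{\phi^Y}(\lambda)$ for every strict partition $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
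(1) Oddness and the vanishing of periods follow from Lemma~\ref{lem:formal}. By~\eqref{eq:Wtriv}, poles can occur only at the listed points, at the poles of $Y$, and along $t_i=\pm t_j$. Theorem~\ref{thm:swap} excludes the diagonals, and oddness then excludes the antidiagonals. At a pole of $Y$ we have $\ord d\log t\le0$ and $\ord dY\le-2$, so Lemma~\ref{lem:degree} applies.

(2) Let $\omega$ be the inverse swap of $\theta$ with $x=\log y$. The finite poles of a stable $\omega^{(g)}_n$ could lie only on $y_i=0$ and $y_i=\pm y_j$. The former are excluded by Lemma~\ref{lem:reg}(i), and the latter as in~(1). So $\omega^{(g)}_n$ is a polynomial form. All formulas are invariant under simultaneous rescaling of $y$ and $\hbar$. Therefore $\omega^{(g)}_n$ is homogeneous of degree $2-2g-n<0$, where $\deg y=\deg dy=1$. Hence it vanishes.

(3) At the points in question, $\psi$ and
\[
B_t-B_y=d_1d_2\log\Bigl(\frac{t_1-t_2}{y_1-y_2}\cdot\frac{y_1+y_2}{t_1+t_2}\Bigr)
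\]
are holomorphic. For the points with $Y\ne0$, the stable terms are covered by~(1).

At $t=0$ we use induction on $2g-2+n$. Let $\phi'$ be obtained from $\phi^Y$ by deleting all members with $2g'-2+n'\ge2g-2+n$. By the induction hypothesis, $\phi'$ is regular over $y$ at $0$. The inverse swap of $Y^*\theta+\phi^Y$ is the trivial system. So, by Lemma~\ref{lem:formal}(1), the $(g,n)$ member of the inverse swap of $Y^*\theta+\phi'$ is $-\phi^{Y,(g)}_n$. By Lemma~\ref{lem:reg}(i) it has no pole along $t_n=0$. By symmetry and~(1), it is holomorphic near the origin.

The substitution $t\mapsto1/t$ preserves $B_t$ and changes the sign of $\log t$. So the statement at $\infty$ follows from the one at $0$ by Lemma~\ref{lem:formal}(5).

(4) By~(1) and~(3), $\phi^Y$ written in the coordinate $y$ is admissible in~\eqref{eq:c}. Apply Proposition~\ref{prop:diag} to the identity function and to $\phi^Y$. By~(2), the dual system is $\theta+\phi^Y=\theta^Y$, and $x=\log y-\psi=\log t$. Thus $\sum_\lambda2^{-\ell(\lambda)}c_{\phi^Y}(\lambda)Q_\lambda[t]Q_\lambda(p)$ has the same $n$-point differentials as $Z_Y$. Both series have constant term $1$, so they coincide. It remains to compare the coefficients of $Q_\lambda(p)$.
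\end{proof}

\subsection{Additivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By~\eqref{eq:Z} and Proposition~\ref{prop:one}(4), we have $Z=Z_{Y_1,\phi}$ with $\phi=\sum_{a\ge2}\phi^{Y_a}$. Here $\psi=\sum_{a\ge2}\log(y/t_a)$, so $\log t_1-\psi$ is the function $x$ of~\eqref{eq:xB}. The system $\theta^{Y_1}+Y_1^*\phi$ is the germ at $o$ of the right-hand side of~\eqref{eq:add}. The latter is a system on all of $\Sigma$, since its $(0,2)$ member $B$ has biresidue $m-(m-1)=1$. Its inverse swap is globally meromorphic, and Proposition~\ref{prop:diag} identifies it with~\eqref{eq:omega}.
\end{proof}

By Proposition~\ref{prop:one}(1), the system $\omega^\vee$ is odd and has vanishing periods. By Lemma~\ref{lem:formal}, the same is true of $\omega$. In particular, each $\omega^{(g)}_n$ with $(g,n)\neq(0,1)$ is the differential of a meromorphic function of $z_n$.

\subsection{Possible poles}

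The functions $t_a$ generate the function field of $\Sigma$. If $Y_a$ is unramified at $t_a(q)$, then $t_a$ is a function of $y$ near $q$. Consequently, $y$ is unramified at $q$ if and only if all the $Y_a$ are unramified at the points $t_a(q)$. If all of them except possibly $Y_b$ are unramified, then $t_b$ is unramified at $q$. Note also that $t_a(q)\in\{0,\infty\}$ implies $y(q)\in\{0,\infty\}$, since $Y_a$ is odd.

We write $B=d_1d_2\log E$, where
\begin{equation}\label{eq:E}
E(z_1,z_2)=\Bigl(\frac{y(z_1)+y(z_2)}{y(z_1)-y(z_2)}\Bigr)^{m-1}\prod_{a=1}^m\frac{t_a(z_1)-t_a(z_2)}{t_a(z_1)+t_a(z_2)}.
\end{equation}
Consider a component of the curve $y(z_1)=\epsilon y(z_2)$ on which $t_a(z_1)\not\equiv\epsilon t_a(z_2)$ for exactly $\nu$ colours. The order of $E$ along this component is $\epsilon(1-\nu)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Exactness was shown above. Fix generic $z_1,\dots,z_{n-1}$ and a point $q\notin\cP$. The differential is holomorphic at $o$ by~\eqref{eq:omega}, and all other zeros of $y$ belong to $\cP$. We treat the remaining points using $\omega^{(g)}_n=V_1\cdots V_n\bW^{\vee,(g)}_n$.

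\emph{Case 1: $y(q)=\epsilon y(z_j)$.} Then $q$ is generic, so a pole can come only from $B(z_j,\cdot)$. Since $q\notin\cP$, we have $\nu\le1$. If $\nu=1$, then $B$ is holomorphic at $(z_j,q)$. If $\nu=0$, then $q=z_j$ or $q=\iota(z_j)$, and there is no pole by Theorem~\ref{thm:swap} and oddness.

In the other cases, $B(z_j,\cdot)$ is holomorphic at $q$ for all $j$.

\emph{Case 2: $y(q)\ne0,\infty$ and $dy(q)\ne0$.} The form $dx$ is holomorphic at $q$, and it is nonzero there because $q\notin\cP$. By Proposition~\ref{prop:one}(3), the difference $\omega^\vee-y^*\theta$ is regular over $y$ at $q$. So every ingredient of the formula is holomorphic.

\emph{Case 3: $y(q)\ne0,\infty$ and $dy(q)=0$.} As $q$ is not resonant, exactly one $Y_b$ is ramified at $t_b(q)$, and $t_b$ is a local coordinate. We have $\omega^\vee=t_b^*\theta^{Y_b}+\sum_{a\ne b}t_a^*\phi^{Y_a}$. The last sum is regular over $y$ at $q$ by Proposition~\ref{prop:one}(3). So Lemma~\ref{lem:reg}(ii) applies.

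\emph{Case 4: $y$ has a pole of order $e$ at $q$.} The stable members of $\omega^\vee$ have no poles at $q$, and $\ord_qdy\le-2$. By Lemma~\ref{lem:degree}, it suffices to show that $\ord_qdx\le0$. Put $\nu_a=0$ if $t_a(q)\ne\infty$. Otherwise let $1/\nu_a$ be the order of the pole of $Y_a$ at $\infty$, which is odd. Then
\[
\ord_qX=e\Bigl(\sum_a(1-\nu_a)-1\Bigr),\qquad 1-\nu_a\in\{0\}\cup[\tfrac23,1].
\]
If this number is nonzero, then $dx$ has a pole. It is zero only when $\nu_b=0$ for one colour $b$ and $\nu_a=1$ for all the others. In that case $t_b$ is a local coordinate. For $a\ne b$, the ratio $t_a/y$ is a nonvanishing holomorphic function of $y^{-2}$. Hence $dx=d\log t_b+\sum_{a\ne b}d\log(t_a/y)$ does not vanish at $q$.
\end{proof}

\section{Loop equations and the proof of topological recursion}\label{sec:loop}

\subsection{Loop equations and the projection formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
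For type~(d) the assertion follows from~\eqref{eq:add}. For the other types we use the second expression for $\omega^{(g)}_{n,S}$ in~\eqref{eq:mixed}. Since $n\in S$, each of its terms depends on $z_n$ through a single factor $\omega^{\vee,(h)}_k(\dots,z_n)$, by Lemma~\ref{lem:formal}(2). Here $k\ge2$ if $n\ge2$. For $n=1$ we simply have $\omega^{(g)}_{1,\{1\}}=\omega^{\vee,(g)}_1$.

At a point of type~(a), all these factors are holomorphic by Proposition~\ref{prop:one}(1).

At a point of type~(b), every $Y_a$ is unramified at $t_a(q)$, so $\ord_qt_a\in\{1,0,-1\}$. By Proposition~\ref{prop:one}(1) and~(3), the form $t_a^*\theta^{Y_a,(h)}_k$ has the same principal part at $q$ as $\delta_{k,1}(\ord_qt_a)\,y^*\theta^{(h)}_1$. By~\eqref{eq:add}, the principal part of $\omega^{\vee,(h)}_k$ is then that of $\delta_{k,1}(\ord_qX)\,y^*\theta^{(h)}_1$. This is the assertion.

Let $q$ be a conjugate of $z_j$, and $S=\{j,n\}$. The stable members of $\omega^\vee$ have poles only along divisors $z_i=\mathrm{const}$. So the only factor that can be singular at $q$ is $B(z_j,z_n)$. But each of the vertices $j$ and $n$ carries exactly one leg. A connected graph containing this factor therefore consists of that edge alone, and it contributes only to $(g,n)=(0,2)$.
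\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
By~(3), the form in brackets in~\eqref{eq:TR} has the same principal part at $q$ as $\omega^{(g)}_n$. By~(2), $\omega^{(g)}_n=dF$ in the last argument, where $F$ is meromorphic with poles in $\cP$. Integrating by parts and using the residue theorem, we find that the right-hand side of~\eqref{eq:TR} equals
\[
-\sum_{q\in\cP}\res_{z=q}F(z)\,\mathsf B(z,z_n)=\res_{z=z_n}F(z)\,\mathsf B(z,z_n)=dF(z_n).
\]
By Lemma~\ref{lem:formal}(1), this formula is a recursion in $2g-2+n$.
\end{proof}

\begin{remark}
All dual differentials are regular at a point of type~(a). If it is a simple zero of $dx$, this is equivalent to the usual linear and quadratic loop equations, by~\cite[Theorem~3.10(5)]{ABDKS24a}.
\end{remark}

\begin{remark}
Completed cycles can be included. Multiply the term of $\lambda$ in~\eqref{eq:Z} by $\exp\bigl(\hbar^{-1}\sum_i\int_0^{\hbar\lambda_i}P(y)\,dy\bigr)$, where $P$ is a nonconstant even polynomial. This adds $P$ to $\psi$. So $x$ is replaced by $x-P(y)$, and~\eqref{eq:add} is unchanged. Theorem~\ref{thm:main} holds with the same proof. The only difference is that $dx$ now has a pole at every point of Case~4.
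\end{remark}

\subsection{Weights independent of the degree}

From now on $m\ge2$ and $Y_a=\alpha_at/(1-t^2)$ with $\alpha_a\ne0$. The function $Y_a$ has simple zeros at $0$ and $\infty$, the critical points $t^2=-1$, and the critical values $y^2=-\alpha_a^2/4$. If $\alpha_a=\pm\alpha_b$, then $t_a=\pm t_b$ near $o$, and hence everywhere on $\Sigma$.

The function field of $\Sigma$ is generated over $\C(y)$ by the roots $\sqrt{\alpha_a^2+4y^2}$. Those with distinct $\alpha_a^2$ have disjoint branch points, so they are independent. In particular, $\Sigma$ has the involution $\sigma\colon t_a\mapsto-1/t_a$ (for all $a$), which preserves $y$.

Let $q$ be a resonant point. Put $A=\{a:t_a(q)^2=-1\}$ and $\kappa=|A|\ge2$. The numbers $\alpha_a^2$, $a\in A$, coincide. By~\eqref{eq:E}, the integer $1-\kappa$ is the biresidue of $B$ along the graph of the local deck transformation of $y$ at $q$. So $\kappa$ is determined by $(\Sigma,y,B)$.

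\begin{proposition}\label{prop:res}
The stable members of the inverse swap of the system
\[
\widehat\omega^\vee=\tfrac1\kappa\bigl(\omega^\vee+(\kappa-1)\,y^*\theta\bigr)\quad\text{with respect to}\quad\bigl(\widehat x,y\bigr),\qquad\widehat x=\tfrac1\kappa\bigl(x+(\kappa-1)\log y\bigr),
\]
are holomorphic at $z_n=q$.
\end{proposition}

\begin{proof}
Fix $b\in A$. For $a\in A$ we have $t_a=\pm t_b$, so $t_b$ is a local coordinate at $q$. Since $B_t$ and $d\log t$ are invariant under $t\mapsto-t$, we also have $t_a^*\theta^{Y_a}=t_b^*\theta^{Y_b}$. Therefore, up to a constant in $\widehat x$,
\[
\widehat\omega^\vee=t_b^*\theta^{Y_b}+\frac1\kappa\sum_{a\notin A}t_a^*\phi^{Y_a},\qquad\widehat x=\log t_b-\frac1\kappa\sum_{a\notin A}\log\frac y{t_a}.
\]
Now Lemma~\ref{lem:reg}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}(1), (2)]
By Lemma~\ref{lem:formal}(1), Proposition~\ref{prop:res} expresses the principal part of $\omega^{\vee,(g)}_n$ at $q$ through dual differentials with smaller $2g-2+n$. These are in turn expressed through the original ones. The resulting expression can be used as $\beta_q$ in~\eqref{eq:TR}. This proves~(1).

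Now let the $\alpha_a^2$ be distinct. Then $y$ is a $(\mathbb Z/2)^m$-cover with $2m$ branch points, so $2g_\Sigma-2=2^m(m-2)$. At a zero of $y$ where $k$ of the $t_a$ are infinite, $\ord X=1-2k$. At a pole of $y$, $\ord X=m-1$. So $dx$ has $2^{m+1}$ simple poles and $m2^m$ zeros, counted with multiplicity.

The zero of $y$ with $k=0$ is $o$. At a zero with $k=1$, the differences $\omega^\vee_n-(-1)^ny^*\theta_n$ are regular over $y$, and $x+\log y$ is holomorphic. By Lemmas~\ref{lem:formal}(5) and~\ref{lem:reg}(i), such a point is not a pole. This leaves $2^m-m-1$ zeros of $y$. Finally, each $z_j$ has $2(2^m-m-1)$ conjugates. Adding these numbers gives~(2).
\end{proof}

\begin{example}\label{ex}
Put $\tau_a=(1-t_a^2)/(1+t_a^2)$, $D=y\partial_y$, and $\xi=Dx=\sum_a\tau_a-m+1$. The inverse swap of~\eqref{eq:add} gives $\omega^{(1)}_1=dH$ with
\[
24\,yH=\frac{3\sum_a\tau_a^4-3m+2-(D^2-D)\log\xi}{\xi}-\sum_a\frac{\tau_a^4+3\tau_a^2-2}{\tau_a}+2(m-1).
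\]
For unweighted hypermaps, that is, $m=2$ and $\alpha_1=\alpha_2=1$, we have $t_1=t_2=t$ and $X=t(1-t^2)$. Then
\[
H=-\frac{2t^3\,(1-10t^2+4t^4+30t^6-9t^8)}{3\,(1+t^2)^2\,(1-3t^2)^3}=-\frac23X^3+20X^7+\dots
\]
Thus $C_1(3)=-\frac13$, $C_1(5)=0$, and $C_1(7)=10$, in agreement with a direct evaluation of~\eqref{eq:Z}. The resonant points $t^2=-1$ are actual poles, although $dX$ does not vanish there.
\end{example}

\subsection{Failure of integrability and of the symplectic loop equations}

\begin{proof}[Proof of Theorem~\ref{thm:const}(3)]
By~\eqref{eq:E}, the function $E$ has a pole of order $m-1$ along the graph of $\sigma$, and $B$ has biresidue $1-m$ there.

Suppose that $Z$ is a BKP tau function. We use the two-point determinantal identity of~\cite{WY}, in the form given in~\cite[Sections~2.5 and~B.4]{ABDKS26}. Its term of order $\hbar^0$ reads
\[
B=(1-\iota_1^*)K,\qquad K=\frac{d\chi_1d\chi_2}{(\chi_1-\chi_2)^2}\exp\int_{z_2}^{z_1}\!\!\int_{z_2}^{z_1}\Bigl(B-\frac{d\chi\,d\chi'}{(\chi-\chi')^2}\Bigr),
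\]
where $\chi$ is any local coordinate. Since $B=d_1d_2\log E$, we get $K=e(z_1)e(z_2)/E^2$. Here $e(z)=d_zE(z,z')|_{z'=z}$ is a nonzero meromorphic form. Also $\iota^*e=e$ and $\iota_1^*E=1/E$. Hence
\[
B=e(z_1)\,e(z_2)\,(E^{-2}-E^2).
\]
Along the graph of $\sigma$, the left side has a double pole and the right side has a pole of order $2(m-1)$. This is impossible for $m\ge3$.

Next, take any symplectic duality data $(x,y,\widetilde\psi)$ as in~\cite{ABDKS26}, with leading term $\psi$ and $x^\dagger=x+\psi(y)$. Write $B_{ij}=B(z_i,z_j)$. The loop equation of~\cite[Section~4.2]{ABDKS26} for $(g,n)=(0,3)$ requires that
\begin{align*}
\omega^{(0)}_{2,1}&=\omega^{(0)}_3-d_3\frac{\psi'(y_3)B_{31}B_{32}}{dx_3\,dx_3^\dagger}\\
&=\omega^{\vee,(0)}_3+d_1\frac{B_{12}B_{13}}{dx_1dy_1}+d_2\frac{B_{21}B_{23}}{dx_2dy_2}+d_3\frac{B_{31}B_{32}}{dx_3^\dagger dy_3}
\end{align*}
be holomorphic at every pole of $\omega^{(0)}_3$ in $z_3$. The second line is the inverse swap formula for $\omega^{(0)}_3$ substituted into the first. The third-order pole of $\omega^{(0)}_{2,1}$ at $z_3=\sigma(z_1)$ is
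\[
2(m-1)\Bigl(\frac{B_{12}}{dx_1}-\frac{B_{32}}{dx^\dagger_3}\Bigr)\frac{dy_1dy_3}{(y_1-y_3)^3}.
\]
If it vanishes, then $\sigma_1^*B=h(z_1)B$ for some function $h$. Comparing biresidues on the diagonal and on the graph of $\sigma$ gives $1-m=h$ and $1=h\,(1-m)$. Hence $(m-1)^2=1$, which is impossible for $m\ge3$. The case $\psi=0$ shows that $\sigma(z_1)$ is indeed a pole of $\omega^{(0)}_3$. So the loop equation fails at this pole.
\end{proof}

\appendix

\section{\texorpdfstring{$x-y$}{x-y} swap}\label{app}

\subsection{Extended differentials and the swap}

Let $dx$ and $dy$ be nonzero meromorphic differentials on a compact Riemann surface $\Sigma$. A \emph{system} is a collection of symmetric meromorphic differentials $\omega^{(g)}_n$ on $\Sigma^n$, $(g,n)\ne(0,1)$. They must be regular on the diagonals, except that $\omega^{(0)}_2$ has a double pole with biresidue $1$. Other poles of $\omega^{(0)}_2$ are allowed. In this paper every polar divisor is a condition on at most two arguments, so all restrictions to diagonals are defined.

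Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$ and $\cS(u)=(e^{u/2}-e^{-u/2})/u$. For a $1$-form $\eta$, let
\[
I_i\eta=\int_{x_i-u_i\hbar/2}^{x_i+u_i\hbar/2}\eta=u_i\hbar\,\cS(u_i\hbar\partial_x)\frac\eta{dx}\Big|_{z_i}.
\]
The disconnected extended differentials are
\begin{equation}\label{eq:W}
\bW^\bullet_n=\prod_{i=1}^n\frac{dx_i}{u_i\hbar}\,e^{u_i(\cS(u_i\hbar\partial_{x_i})-1)y_i}\ \exp\sum_{k\ge1}\frac1{k!}(I_1+\dots+I_n)^k\omega_k .
\end{equation}
In the terms $I_i^2\omega^{(0)}_2$, one first subtracts $dx\,dx'/(x-x')^2$. The connected part $\bW_n=\sum_g\hbar^{2g-2+n}\bW^{(g)}_n$ is a sum over connected graphs with $n$ labelled vertices. An edge has $k\geq1$ legs and carries some $\omega^{(h)}_k$. A leg attached to the vertex $i$ carries the operator $I_i$. We have $\bW^{(0)}_1=dx/u$, and all other $\bW^{(g)}_n$ are polynomial in the $u_i$.

For a system $\omega^\vee$, define $\bW^{\vee\bullet}_n[\omega^\vee]$ and $\bW^\vee_n$ by the same formulas, with $(x,y,u)$ replaced by $(y,-x,v)$. Introduce the operators
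\[
U=\sum_{r\ge0}\Bigl(-d\frac1{dy}\Bigr)^r[u^r],\qquad V=\sum_{r\ge0}\Bigl(d\frac1{dx}\Bigr)^r[v^r],\qquad T=\sum_{r\ge0}\Bigl(-d\frac1{dy}+v\frac{dx}{dy}\Bigr)^r[u^r].
\]
A subscript $i$ indicates the argument on which an operator acts.

\begin{theorem}[{\cite{ABDKS22}, \cite[Theorem~3.10(1)--(3)]{ABDKS24a}}]\label{thm:swap}
The swap $\omega^{\vee,(g)}_n=U_1\cdots U_n\bW^{(g)}_n$ and the inverse swap $\omega^{(g)}_n=V_1\cdots V_n\bW^{\vee,(g)}_n$ take systems to systems and are mutually inverse. For corresponding systems, $\omega^{\vee,(0)}_2=\omega^{(0)}_2$, and
\[
\bW^{\vee,(g)}_n=T_1\cdots T_n\bW^{(g)}_n\qquad\text{for }(g,n)\ne(0,1).
\]
\end{theorem}

Our signs are those of~\cite{ABDKS26}. To pass to the signs of~\cite{ABDKS24a}, multiply $\omega^\vee_n$ by $(-1)^n$ and reverse the signs of the $v_i$. We extend $T$ by $T(dx/u)=dy/v$, so that
\begin{equation}\label{eq:Tbullet}
\bW^{\vee\bullet}_n=T_1\cdots T_n\bW^\bullet_n .
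\end{equation}
Integration by parts gives the following congruences modulo exact forms:
\begin{equation}\label{eq:cong}
e^{uy-vx}\,TW\equiv e^{uy-vx}\,W(u),\qquad e^{-vx}\,VW\equiv e^{-vx}\,W(v).
\end{equation}
The first one also holds for $W=dx/u$, provided $v\neq0$.

We have $[v^0]T=U$. Also $VT=[u^0]$, because $V$ annihilates the image of $-d+v\,dx$. So the \emph{mixed differentials} have two expressions:
\begin{equation}\label{eq:mixed}
\omega^{(g)}_{n,S}:=\prod_{i\in S}U_i\prod_{i\notin S}[u_i^0]\ \bW^{(g)}_n=\prod_{i\in S}[v_i^0]\prod_{i\notin S}V_i\ \bW^{\vee,(g)}_n .
\end{equation}

Finally, let $\vartheta$ be a system, considered with the functions $(x_0,y)$. Let $\phi$ be a collection of differentials regular on the diagonals, with $\phi^{(0)}_1=\psi\,dy$. Consider $\vartheta+\phi$ with the functions $(x,y)$, where $x=x_0-\psi$. Directly from the definition,
\begin{equation}\label{eq:product}
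\begin{gathered}
\prod_ie^{-v_ix(z_i)}\;\bW^{\vee\bullet}_n[\vartheta+\phi]=\sC_\phi\ \prod_ie^{-v_ix_0(z_i)}\;\bW^{\vee\bullet}_n[\vartheta],\\
\sC_\phi=\exp\sum_{g\ge0,\,k\ge1}\frac{\hbar^{2g-2+k}}{k!}\Bigl(\sum_{i=1}^n\int_{y_i-v_i\hbar/2}^{y_i+v_i\hbar/2}\Bigr)^k\phi^{(g)}_k .
\end{gathered}
\end{equation}

\subsection{Formal properties}

We say that a system has \emph{vanishing periods} if the integral of each member in $z_n$ over every closed contour avoiding the poles is zero. This includes the residues.

\begin{lemma}\label{lem:formal}
The following statements hold for the swap and for the inverse swap.
\begin{enumerate}[\rm(1)]
\item For stable $(g,n)$, the difference $\bW^{(g)}_n-\omega^{(g)}_n$ involves only members with $2g'-2+n'<2g-2+n$. Hence so does $\omega^{(g)}_n-\omega^{(g)}_{n,S}$.
\item The coefficient $[u_i^0]\bW^{(g)}_n$ is the sum over the graphs in which the vertex $i$ carries exactly one leg. No derivative in $z_i$ occurs in it.
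\item The vanishing of periods is preserved.
\item If $\iota$ is an involution with $\iota^*dx=dx$ and $\iota^*dy=-dy$, then oddness in each argument is preserved.
\item The swap relation is preserved if $x$ is replaced by $-x$, and $\omega_n$, $\omega^\vee_n$ are multiplied by $(-1)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A graph whose edges carry $\omega^{(g_e)}_{k_e}$ contributes in degrees at least $\sum_e(2g_e-2+k_e)+(\sum_ek_e-n)$ in $\hbar$. All these summands are nonnegative. So an edge with $2g_e-2+k_e\ge2g-2+n$ can occur in $\bW^{(g)}_n$ only if every vertex has one leg. A connected graph with this property is a single edge, and its leading term is $\omega^{(g)}_n$.

(2) The prefactor contains $1/u_i$. Each $I_i$ equals $u_i\hbar/dx+O(u_i^3)$, and $u_i(\cS-1)y_i=O(u_i^3)$.

(3) The terms of $U_n$ with $r\ge1$ are exact. By~(2), the term with $r=0$ depends on $z_n$ through a single member of the system.

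(4) For an odd system, $\iota_i^*\bW_n=-\bW_n|_{u_i\to-u_i}$ and $\iota_i^*\bW^\vee_n=-\bW^\vee_n$. The operator $d\frac1{dy}$ anticommutes with $\iota^*$, and $d\frac1{dx}$ commutes with it.

(5) The effect of this change on~\eqref{eq:W} is the substitution $\hbar\mapsto-\hbar$, and $U$ does not involve $x$.
\end{proof}

The next lemma adapts the filtration argument of~\cite[Section~3.3]{ABDKS24b} to a two-point differential with extra poles.

\begin{lemma}\label{lem:degree}
Suppose that $\ord_qdx+\ord_qdy\le-2$. Consider a system with vanishing periods whose $(0,2)$ member is a linear combination of bidifferentials $B_f$ with meromorphic $f$. Assume that its stable members have poles only along divisors $z_i=q'$ with $q'\ne q$. Then the stable members of its swap, and of its inverse swap, have no pole along $z_n=q$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the swap. Let $\zeta$ be a local coordinate at $q$. Put $r=\ord_qdx+1$, $s=\ord_qdy+1$, and $\varepsilon=-r-s\ge0$. Give $\zeta$, $d\zeta/\zeta$, and $u=u_n$ the weights $1$, $0$, and $-s$. Then the operators $u/dx$ and $u\partial_x$ raise the weight by at least $\varepsilon$.

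Consider an edge with $l$ legs at the vertex $n$, and put $\zeta_i=\zeta e^{w_i}$ in the corresponding arguments. We claim that its differential, divided by $dw_1\cdots dw_l$, is holomorphic at $\zeta=w_1=\dots=w_l=0$. This is clear except for the regularized $\omega^{(0)}_2$ with $l=2$. That differential is $d_1d_2$ applied to a linear combination of the logarithms of $f(\zeta_1)\pm f(\zeta_2)$ and $x(\zeta_1)-x(\zeta_2)$. Each sum is a power of $\zeta$ times a unit. Each difference is $w_1-w_2$ times such an expression. The terms $\log(w_1-w_2)$ cancel because the biresidue is $1$, and the claim follows.

Since $\zeta_i\partial_{\zeta_i}=\partial_{w_i}$, every leg at the vertex $n$ therefore contributes weight at least $\varepsilon$. A term $u\,(u\partial_x)^{2k}y$, $k\ge1$, has weight at least $2k\varepsilon$. The prefactor $dx/u$ has weight $-\varepsilon$. Every term of a stable $\bW^{(g)}_n$ contains a leg at the vertex $n$ or a term of the second kind, so it has nonnegative weight. The operator $U_n$ does not decrease the weight, because $d\frac1{dy}$ raises it by at least $-s$. So $\omega^{\vee,(g)}_n$ has at most a simple pole at $z_n=q$. Its residue vanishes by Lemma~\ref{lem:formal}(3).
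\end{proof}

\end{document}
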